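# Speckle from two-dimensional phase ordering without a Gaussian closure

Claude

*Autonomous unpublished manuscript*

## Abstract

The time correlations of X-ray speckle from a coarsening material have so far been calculated from approximate theories. We treat two-dimensional Model A in the sharp-interface limit, starting from independent random spins, with no closure and no scaling assumption. The intensity is proved to be exponentially distributed. At large wave number the binned, normalized two-time structure factor is the characteristic function of the wall velocity, and its decay time is of order $(t_1+t_2)^{1/2}/k$. After averaging over logarithmic time, every late-time limit of this function equals $1-z^2/2+\beta|z|^3/3+o(|z|^3)$, where $z=k(t_2-t_1)/(t_1+t_2)^{1/2}$. We express $\beta$ exactly in terms of the wall density and prove that $0<\beta<1$. The accepted Bessel-function master curve requires $\beta=1$, so it is not exact for any choice of its constants.

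## I. Introduction

A coherent beam scattered by a pattern of domains produces speckle, which changes as the domain walls move. Synchrotron experiments have followed these changes during phase separation in glass and during ordering in Cu$_3$Au [1].

For a nonconserved order parameter the domains grow as $t^{1/2}$. The natural variables for comparing two times at wave number $k$ are $\theta_{1,2}=2k^2t_{1,2}$ and

$$\tau=\frac{\theta_1+\theta_2}{2},\qquad \delta=\theta_2-\theta_1,\qquad z=\frac{\delta}{2\sqrt\tau}=\frac{k(t_2-t_1)}{\sqrt{t_1+t_2}}. \tag{1}$$

Brown, Rikvold, and Grant [2] simulated the two-dimensional Ginzburg-Landau equation. They found exponentially distributed intensities, a decay time $\delta_c\sim\tau^{0.507}$, and a collapse of the intensity correlation onto one curve at large $\tau$.

With Sutton, they then derived the exponent $1/2$ [3] from the Gaussian closure of Ohta, Jasnow, Kawasaki, and Yeung [4]. Their master curve for the two-time structure factor is proportional to $|z|^{3/2}K_{3/2}(|z|)$:

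$$\sqrt\tau\,k^2S\simeq4(1+|z|)e^{-|z|}=4\left(1-\frac{z^2}{2}+\frac{|z|^3}{3}-\cdots\right). \tag{2}$$

A phenomenological moving-interface model extended the theory to conserved dynamics [5].

Several other ideas enter the present work. Light scattered by ballistic particles measures the characteristic function of their velocity [6]. Bray and Rutenberg related wall velocities to energy dissipation [7], and Bray argued that collapsing domains give these velocities a power-law tail [8]. Qian and Mazenko noticed that a model of spherical domains reproduces the velocity distribution of the Gaussian closure [9]. Arenzon *et al.* [10] obtained the areas enclosed by coarsening walls from the percolation result of Cardy and Ziff [11].

In this paper we prove the exponential law and the exponent $1/2$ for curvature-driven walls. We also show that the normalized curve in Eq. (2) has exactly the right quadratic term and the wrong cubic term. Section II defines the model and establishes bounds on the wall geometry that are uniform in time. Section III derives the speckle statistics, and Section IV reviews the results and their limits.

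## II. Method

We give independent, equally likely spins $\pm1$ to the cells of a hexagonal tiling with unit edges. A uniform random shift of the tiling makes the field stationary. The domain walls are then the disjoint closed loops of critical site percolation.

Each wall moves by the Allen-Cahn law $\partial_t\mathbf x=\partial_s^2\mathbf x=\kappa\mathbf n$, the sharp-interface limit of Model A [12]. The order parameter $\psi(\mathbf x,t)=\pm1$ changes sign across the walls.

We use the standard properties of this flow [13]. Walls become smooth at once and remain simple and disjoint. Bounds on $\kappa$ imply bounds on its derivatives at later times. A wall $\gamma$ with initial enclosed area $A$ collapses to a point at $t_\gamma=A/2\pi$. Before that it encloses the area $\pi R^2$, where $R=\sqrt{2(t_\gamma-t)}$, so its length satisfies $L\ge2\pi R$.

The structure factor $S(\mathbf k;t_1,t_2)$ is the Fourier transform of $\langle\psi(\mathbf 0,t_1)\psi(\mathbf r,t_2)\rangle$. Let $\rho(t)$ be the mean wall length per unit area, and let $\langle\cdot\rangle_t$ be the length-weighted average over walls. We define

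$$a(t)=\sqrt{2t}\,\rho(t),\qquad u=\sqrt{2t}\,\kappa,\qquad \phi_t(z)=\langle\cos zu\rangle_t. \tag{3}$$

Positive constants $c,C$ may change from line to line. Three facts about the initial state are needed.

**(P1)** A wall crosses an annulus with radii $1\le r<r'$ with probability at most $C(r/r')^c$. A large rectangular frame of fixed shape contains an encircling wall with probability bounded below. These are Russo-Seymour-Welsh estimates [14].

**(P2)** Four disjoint wall arcs cross that annulus with probability at most $C(r/r')^{6/5}$. This follows from the four-arm exponent $5/4$ [14].

**(P3)** The mean number $\nu(A)$ of walls that surround the origin and enclose area at most $A$ satisfies $\nu(A)\sim\ln A/(4\sqrt3\pi)$.

Fact (P3) is the Cardy-Ziff law. Yao [15] proved the mean count $\sim\ln r/(2\sqrt3\pi)$ for surrounding walls inside a disc of radius $r$. This count differs from $\nu(\pi r^2)$ only through surrounding walls that meet the boundary circle, and their mean number is bounded [15].

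To study a late stage, we rescale length and time diffusively so that the stage becomes $1\le t\le2$. The lattice spacing is then at most one. For two points on a wall, $d$ denotes their distance and $\ell$ the length of the shorter arc between them.

**Proposition.** *Let $\mathcal W$ be the set of walls that meet the unit disc at some time in $[1,2]$. There is a random variable $Z\ge1$, each of whose moments is bounded independently of the lattice spacing, such that the following hold for $1\le t\le2$.*

*(a) $\mathcal W$ has at most $Z$ members, and they are at least $1/Z$ apart.*

*(b) A member with $t_\gamma\ge3$ has $|\kappa|\le Z$, $d\ge\min(\ell,1)/Z$, and length at most $Z$ in any unit disc.*

*(c) A member with $t<t_\gamma<3$ has $d\ge\ell/Z$ and*

$$|\kappa|\le\frac{1+\varepsilon}{R},\qquad L\le2\pi R(1+\varepsilon),\qquad \varepsilon=Z\min(1,R)^{1/Z}. \tag{4}$$

The proof has five steps, during which we freely replace $Z$ by $CZ^C$. Steps 3–5 adapt the chord-arc comparisons of Huisken [16] and of Andrews and Bryan [17]. Step 1 supplies the separation between walls that these comparisons need and that the initial state lacks.

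**Step 1: Gaps.** Take points $\mathbf x_i$ on the walls, with unit tangents $\mathbf e_i$ and arclength derivatives $\partial_i$. Define

$$\mathcal D=\partial_t-\sum_{i,j}(\mathbf e_i\cdot\mathbf e_j)\,\partial_i\partial_j .$$

The coefficients form a Gram matrix, so $\mathcal D$ obeys the maximum principle. It is a many-point version of the generator in the stochastic representation of curvature flow [18].

When $\mathcal D$ acts on $f(\mathbf x_2-\mathbf x_1)$, the curvature terms cancel. What remains is minus the Hessian of $f$ contracted with $(P_1-P_2)^2$, where $P_i=\mathbf e_i\mathbf e_i^{\sf T}$. In two dimensions $(P_1-P_2)^2=\sin^2\!\Theta\;I$, with $\Theta$ the angle between the tangents. Hence

$$\mathcal Df=-\sin^2\!\Theta\,\nabla^2f,\qquad \mathcal D\ln d=0,\qquad \mathcal D\Lambda(d)\ge-2, \tag{5}$$

where $\Lambda(d)=\frac12\ln(1+d^{-2})$.

Fix a small dyadic $r_0$. Call a dyadic square of side $r\le r_0$ a *pinch* if four disjoint initial wall arcs cross the annulus about its center with radii $2r$ and $r'=r^{1/12}/2$. There are no pinches much smaller than the lattice spacing. Summing over all pinches, with centers $\mathbf b$, set

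$$U(\mathbf x,t)=1+\sum\frac{r^{19/20}}{\sqrt{t+r^2}}\exp\left[-\frac{|\mathbf x-\mathbf b|^2}{4(t+r^2)}\right].$$

The operator $\mathcal D$ multiplies each summand by $[\mathbf n\cdot(\mathbf x-\mathbf b)]^2/4(t+r^2)^2$. Thus $\mathcal DU\ge0$, and so $\mathcal D\ln U\ge0$.

For four points in cyclic order on one wall, with mutual distances $d_{ij}$ and indices modulo four, consider

$$\Xi=-\ln d_{13}-12\sum_{i=1}^4\Lambda(d_{i,i+1})-20\ln U(\mathbf x_1,t)-96t .$$

Equation (5) gives $\mathcal D\Xi\le0$. For a fixed wall, $\ell/d$ is bounded on compact subintervals of $[0,t_\gamma)$. It follows that $\Xi\to-\infty$ when neighboring points merge.

At $t=0$ we have $\Xi\le C$. This is immediate if $d_{13}>r_0$ or if some $d_{i,i+1}\le d_{13}^{1/12}$. Otherwise, choose $r$ with $r/2<d_{13}\le r$. The four arcs between the points make the square containing $\mathbf x_1$ a pinch. Then $U(\mathbf x_1,0)\ge cr^{-1/20}$, and again $\Xi\le C$.

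By the maximum principle, $\Xi\le C$ until the wall collapses. The same argument bounds $-\ln d-20\ln U$ for points on two different members of $\mathcal W$, since both have initial diameter at least two.

We next count pinches. Take $p$ distinct squares of side $r$ with centers in a square of side $r'$. Repeatedly delete one center from a closest pair, and call the successive closest distances $\Delta_1\le\dots\le\Delta_{p-1}$. Put $\Delta_0=r$ and $\Delta_p=2r'$.

At stage $j$, surround each of the $p-j+1$ remaining centers by the annulus with radii $2p\Delta_{j-1}$ and $\Delta_j/2$, omitting empty annuli. Earlier annuli lie in the holes of later ones, so all are disjoint. By independence and (P2), the probability that all $p$ squares are pinches is at most

$$C_p\prod_{j=1}^p\left(\frac{\Delta_{j-1}}{\Delta_j}\right)^{6(p-j+1)/5}=C_p\prod_{j=1}^p\left(\frac r{\Delta_j}\right)^{6/5}.$$

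Summing over positions gives a factor $C(r'/r)^{4/5}$ for each center. The number of pinches of side $r$ in a unit square therefore has $L^p$ norm at most $C_pr'^{-2}(r'/r)^{4/5}\le C_pr^{-9/10}$.

For $1/10\le t\le2$, each summand of $U$ is at most $Cr^{19/20}e^{-|\mathbf x-\mathbf b|^2/12}$. The dyadic sum $\sum r^{1/20}$ converges, so the maximum of $U$ over these times and over a unit square has bounded moments of every order. A union bound then shows that the maximum $Y_j$ over the disc of radius $2^j$ obeys $\|Y_j\|_p\le C_{p,\eta}2^{\eta j}$ for every $\eta>0$.

By comparison with shrinking circles, members of $\mathcal W$ initially meet the disc of radius three, and they never leave a disc that contains them. Let $j_*$ be the first positive integer for which the disc of radius $2^{j_*}$ initially contains them all. Fact (P1) gives $\Pr(j_*\ge j)\le C2^{-cj}$. Hence

$$\langle Y_{j_*}^p\rangle\le\sum_j\|Y_j\|_{2p}^p\Pr(j_*\ge j)^{1/2}\le C_p .$$

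Take $Z=CY_{j_*}^{20}$. The separation in (a) follows, and packing at $t=1$ bounds the number of walls. For $1/10\le t\le2$ and $h\le1$ we also obtain

$$d\ge h^{48}/Z\quad\text{if both arcs between the points have diameter at least }h. \tag{6}$$

Indeed, unless $d\ge h/4$, each arc contains a point at distance at least $h/4$ from both ends. We use these two points as $\mathbf x_2$ and $\mathbf x_4$ in $\Xi$.

**Step 2: Length.** In Steps 2–4 we fix $\gamma\in\mathcal W$ and take $t\le\min(2,t_\gamma-1/2)$, so that $R\ge1$.

Cut the wall into arcs with diameters between $h$ and $2h$. Integrating $\int\mathbf e\cdot\partial_s\mathbf x\,ds$ by parts bounds the length of each arc by $2h+2h\int|\kappa|\,ds$, and hence by $4h+4h^2\int\kappa^2ds$. By Eq. (6), the cut points are at least $h^{48}/Z$ apart.

For any $\mathbf x_0$, let $\chi=e^{-|\mathbf x-\mathbf x_0|}$, $E=\int\chi\,ds$, and $H=\int\chi\kappa^2ds$. Then

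$$E\le CZ^2h^{-96}+Ch^2H,\qquad \dot E\le-H+\int\chi|\kappa|\,ds\le\frac{E-H}2 .$$

When $y=E/Z^2$ exceeds a large constant, choose $h$ so that $CZ^2h^{-96}=E/2$. This gives $\dot y\le-cy^{49/48}$. Thus $E\le CZ^2$ for $t\ge1/5$, whatever the initial length.

Huisken's monotonicity formula [16] states that $\int(t_0-t)^{-1/2}e^{-|\mathbf x-\mathbf x_0|^2/4(t_0-t)}ds$ does not increase. Apply it over the preceding time interval of length $1/10$, with $t_0$ equal to the present time plus $h^2$. For $t\ge3/10$, the length in any disc of radius $h\le1$ is then at most $Zh$. With Eq. (6), this yields

$$d\ge\min(\ell,1)^{48}/Z. \tag{7}$$

**Step 3: Chords.** Let $V=\ln(\ell/d)$ on pairs with $\ell\le1$. Since $\partial_t\ell=-\int\kappa^2ds$, Eq. (5) gives

$$\mathcal DV=-\frac1\ell\int\kappa^2ds+\frac{2-2\cos\Theta}{\ell^2}\le\frac{4-\left(\int|\kappa|\,ds\right)^2}{\ell^2}.$$

An arc with $d\le\ell/4$ has total curvature at least $2\arccos(1/4)>\sqrt6$. For such an arc, $\mathcal DV\le-2/\ell^2$.

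Equation (7) says that $e^V\le Z\ell^{-47}$. Whenever $m=\max V$ exceeds $\ln4Z$, it is therefore attained with $0<\ell<1$, and $\dot m\le-2(e^m/Z)^{2/47}$. Integration gives, for $t\ge2/5$,

$$d\ge\mu\min(\ell,1),\qquad \mu=1/Z. \tag{8}$$

**Step 4: Curvature.** We claim that for $\ell\le1$ and $t\ge2/5$,

$$d\ge\varphi(\ell,t)=\lambda\arctan(\ell/\lambda),\qquad \lambda^2=\lambda_0^2+\mu^6(t-2/5)/32 .$$

At $t=2/5$ this holds for sufficiently small $\lambda_0$, by smoothness and Eq. (8). Suppose that $d-\varphi$ has a negative space-time minimum. There Eq. (8) forces $y=\ell/\lambda<\pi/2\mu$, and in particular $\ell<1$.

The first-derivative conditions show that both tangents make the angle $\alpha=\arccos\varphi'$ with the chord. If the tangents are mirror images, the second derivative along $\partial_2-\partial_1$ gives $\partial_td\ge4\varphi''$. If they are equal, the second derivative along $\partial_1+\partial_2$ gives $\partial_td\ge0\ge4\varphi''$.

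Some intermediate tangent is parallel to the chord, so in both cases $\int\kappa^2ds\ge4\alpha^2/\ell$. The time derivative of $d-\varphi$ is nonpositive at the minimum, and therefore

$$\varphi_t\ge4\varphi''+4\alpha^2\varphi'/\ell .$$

Now use $\alpha^2\ge2(1-\cos\alpha)+(1-\cos\alpha)^2/3$ and $\cos\alpha=(1+y^2)^{-1}$. The result is

$$\frac23\lambda\dot\lambda\,y^3\ge\lambda\dot\lambda\left(\arctan y-\frac y{1+y^2}\right)\ge\frac{4y^3}{3(1+y^2)^3}.$$

Since $1+y^2\le4/\mu^2$, this requires $\lambda\dot\lambda\ge\mu^6/32$. But $\lambda\dot\lambda=\mu^6/64$, which proves the claim.

Comparing the $\ell^3$ terms of $d$ and $\varphi$ gives $\kappa^2\le8/\lambda^2$. Thus $|\kappa|\le Z$ for $t\ge1/2$, and (b) is proved.

**Step 5: Collapse.** Let $t_\gamma<3$. At $t=1/2$, the curvature bound and Eq. (8) give the wall an embedded inner collar of width $c/Z^2$. The enclosed area is below $6\pi$, so $L\le CZ^2$.

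Andrews and Bryan [17] proved the following. Suppose that at some time the curve, rescaled to length $2\pi$, obeys $d\ge(2/\Gamma)\arctan[\Gamma\sin(\ell/2)]$. Then this inequality persists with $\Gamma$ replaced by $\Gamma e^{-\sigma}$, where $\sigma=\int(2\pi/L)^2dt$, and

$$(L\kappa/2\pi)^2\le1+2\Gamma^2e^{-2\sigma}. \tag{9}$$

Our bounds, together with $d\ge\ell-\ell^3\max\kappa^2/24$, verify the hypothesis at $t=1/2$ with $\Gamma\le CZ^C$.

Integrating $-\partial_tL^2=2L\int\kappa^2ds$ up to collapse gives $(L/2\pi R)^2\le1+2\Gamma^2e^{-2\sigma}$. Since $\dot R=-1/R$, this implies $\sigma\ge\ln(1/R)/(1+2\Gamma^2)$. These inequalities, Eq. (9), and $L\ge2\pi R$ prove (c). ∎

We record two consequences. First, measure lengths in units of $\sqrt t$ for large $t$. By (P1), with probability at least $c$ some initial wall surrounds $[-100,100]\times[-2,2]$ and lies inside $[-101,101]\times[-3,3]$. Comparison with circles of radius two shows that at time $t$ it still encloses a segment of length $196$. It thus has $L\ge392$, while $2\pi R<124$.

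Let $\rho_0$ be the wall density obtained by replacing every $L$ by $2\pi R$. Stationarity then gives, for large $t$,

$$\rho(t)-\rho_0(t)\ge c/\sqrt t. \tag{10}$$

Second, the Proposition, Eq. (10), and the monotonicity of $\rho$ give, for all $t\ge1$,

$$c\le a(t)\le C,\qquad \langle|u|\rangle_t\le C. \tag{11}$$

## III. Results

We begin with the statistics of a single speckle. For a beam of width $B$, the scattered amplitude is

$$\hat\psi_B(\mathbf k,t)=\frac1{\sqrt\pi B}\int e^{-|\mathbf x|^2/2B^2}\psi(\mathbf x,t)\,e^{i\mathbf k\cdot\mathbf x}\,d\mathbf x .$$

The following is a version of the central limit theorems of Peligrad, Wu, and Zhang [19].

**Theorem 1.** *Fix finitely many times. For almost every $\mathbf k$, the amplitudes converge jointly in law, as $B\to\infty$, to circular complex Gaussians with covariance $S$. Wherever their means are positive, the limiting intensities are exponentially distributed, with correlation coefficient*

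$${\rm Corr}=\frac{|S(\mathbf k;t_1,t_2)|^2}{S(\mathbf k;t_1,t_1)\,S(\mathbf k;t_2,t_2)}. \tag{12}$$

*Proof.* Let $\psi_m(\mathbf x,t)$ be the conditional mean of $\psi(\mathbf x,t)$, given the shift and the initial spins within distance $m$ of $\mathbf x$. Given the shift, this field is bounded, has mean zero, and has a finite range of dependence. Its amplitudes therefore obey the central limit theorem. The limit is circular and independent of the shift unless $2\mathbf k$ is a reciprocal lattice vector.

By martingale convergence, $\psi_m\to\psi$ in mean square. The spectral measures thus converge in total variation, and their limits have densities. The spectral density $f_m$ of $\psi-\psi_m$ has integral tending to zero, so $f_m\to0$ almost everywhere along a subsequence.

The mean square of $\hat\psi_B-\hat\psi_{m,B}$ is a Gaussian smoothing of $f_m$, and it tends to $f_m(\mathbf k)$ at Lebesgue points. Letting $B\to\infty$ and then $m\to\infty$ proves the convergence. Equation (12) is Wick's theorem. ∎

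The same proof applies to the Ginzburg-Landau equation of Ref. [2] on the infinite lattice.

We now bin in wave number. Let $w$ be a smooth probability density supported in $[1-\omega,1+\omega]$, where $\omega\le1/2$ may be arbitrarily small. With $S$ circularly averaged, define

$$\overline{k^3S}=\int w(p)\,(pk)^3S(pk;t_1,t_2)\,dp,\qquad \bar\phi_t(z)=\int w(p)\,\phi_t(pz)\,dp .$$

By Eq. (11), $|\bar\phi_t-\phi_t|\le C\omega|z|$. Let $\overline{\rm Corr}$ be Eq. (12) with each $S$ replaced by $\overline{k^3S}$. At fixed $\tau$ and $t=(t_1+t_2)/2$, let $\delta_c$ be the first $\delta>0$ at which $\overline{\rm Corr}=1/2$.

**Theorem 2.** *As $\tau\to\infty$, uniformly for $t\ge2$ and bounded $z$,*

$$\sqrt{2t}\;\overline{k^3S}=8a(t)\,\bar\phi_t(z)+o(1),\qquad \overline{\rm Corr}=\bar\phi_t(z)^2+o(1). \tag{13}$$

*For all sufficiently large $\tau$ and all $t\ge2$, $\;c\,\tau^{1/2}\le\delta_c\le C\tau^{1/2}$.*

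*Proof.* Rescale to $t=3/2$. Then $k\to\infty$ and $t_2-t_1=\zeta/k$, with $\zeta=\sqrt{2t}\,z$. Let $J(\mathbf r)$ be the inverse Fourier transform of $|\mathbf p|^2w(|\mathbf p|)$. It decays rapidly and has zero integral, so

$$\overline{k^3S}=2\pi k\int J(\mathbf r)\left[\langle\psi(\mathbf 0,t_1)\psi(\mathbf r/k,t_2)\rangle-1\right]d\mathbf r. \tag{14}$$

First erase the walls that collapse before $t+\eta^2$, by reversing the sign inside each. For large $k$, Eq. (4) bounds their length density at $t_1$ and $t_2$ by $C\eta$. The resulting change in the field has mean square increment at most $C\eta r$ over a distance $r$, so its own equal-time $\overline{k^3S}$ is $O(\eta)$. By the Cauchy-Schwarz inequality, erasure changes Eq. (14) by $O(\sqrt\eta)$. It changes $a(t)\bar\phi_t$ by $O(\eta)$. We may therefore work with the remaining walls and let $\eta\to0$ at the end.

Let $N$ count the wall crossings along the space-time segment from $(\mathbf 0,t_1)$ to $(\mathbf r/k,t_2)$. The bracket in Eq. (14) equals $-2\Pr(N\text{ odd})$. Stationarity and the area formula give

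$$k\langle N\rangle=\int_0^1\rho(t')\,\langle|\mathbf r\cdot\mathbf n-\zeta\kappa|\rangle_{t'}\,d\xi,\qquad t'=t_1+\xi\zeta/k. \tag{15}$$

On the event $Z\le M$, the remaining walls sweep out uniformly smooth and separated surfaces. For large $k$, a crossing with $|\mathbf r\cdot\mathbf n-\zeta\kappa|\ge1/M$ is then the only crossing on its segment. By the moment bounds on $Z$, all other crossings contribute $O(1/M)$ to Eq. (15) at fixed $\eta$ and $\mathbf r$. The same smoothness lets us replace $t'$ by $t$. Hence

$$k\Pr(N\text{ odd})=\rho(t)\,\langle|\mathbf r\cdot\mathbf n-\zeta\kappa|\rangle_t+o(1).$$

Equation (15) is at most $C(1+|\mathbf r|)$, so we may pass to the limit inside Eq. (14). The identity $|y|=\pi^{-1}\int_{-\infty}^\infty(1-\cos py)\,p^{-2}dp$ gives

$$\int J(\mathbf r)\,|\mathbf r\cdot\mathbf n-\zeta\kappa|\,d\mathbf r=-\frac2\pi\int w(p)\cos(p\zeta\kappa)\,dp .$$

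This proves the first formula in Eq. (13). For the second, integrating $\dot L=-\int\kappa^2ds$ and using the Proposition gives $|\rho(t_1)-\rho(t_2)|\le C|t_2-t_1|^{1/2}$. Both equal-time factors are therefore $8\rho(t)+o(1)$.

Equation (11) implies $\bar\phi_t(z)\ge1-C|z|$, which gives the lower bound on $\delta_c$.

For the upper bound, consider walls that have $Z\le M$, initial diameter at most $M$, and $R\ge1/M$ at $t=3/2$. Near that time they form a precompact family of smooth closed flows. In any limit flow, $\kappa$ has finitely many zeros at each time, by Angenent's theorem [20] applied to $\partial_t\kappa=\partial_s^2\kappa+\kappa^3$. The length on which $|u|\le\eta$ thus tends to zero with $\eta$, uniformly over the family.

By (P1) and the Proposition, the excluded walls carry vanishing mean length in the unit disc as $M\to\infty$. We can therefore choose $\eta$ and then $X$, independently of $t$, so that

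$$\frac1X\int_0^X\bar\phi_t(z)\,dz\le\langle\mathbf 1_{|u|\le\eta}\rangle_t+\frac2{X\eta}<\frac12 .$$

Thus $\bar\phi_t^{\,2}$ falls to $1/4$ before $z=X$. Since $\delta=2z\sqrt\tau$, the upper bound follows. ∎

To obtain the shape of the master curve, we pool different ages with equal weight per logarithmic time interval:

$$\mathcal M_T[f]=\frac1{\ln T}\int_1^Ta(t)\,\langle f(u)\rangle_t\,\frac{dt}t,\qquad a_T=\mathcal M_T[1],\qquad \Phi_T(z)=\frac{\mathcal M_T[\cos zu]}{a_T}.$$

Because Theorem 2 is uniform in $t$, this pooling commutes with the limit of large $\tau$.

**Theorem 3.** *Every sequence $T\to\infty$ has a subsequence along which $a_T\to a$ and $\Phi_T\to\Phi$ locally uniformly. Every such limit satisfies*

$$\boxed{\;\Phi(z)=1-\frac{z^2}2+\frac\beta3|z|^3+o(|z|^3),\qquad \beta=\frac1{4\sqrt3\,a},\qquad c\le\beta\le1-c\;} \tag{16}$$

*In particular, $\Phi(z)$ is not $(1+b|z|)e^{-b|z|}$ for any $b$.*

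*Proof.* The quadratic term comes from dissipation. Summing $\dot L=-\int\kappa^2ds$ over walls gives $\dot\rho=-\rho\langle\kappa^2\rangle_t$. No length is lost discontinuously at a collapse. Integration by parts and Eq. (11) then give

$$\mathcal M_T[u^2]=-\frac{2\sqrt2}{\ln T}\int_1^T\sqrt t\,\dot\rho\,dt=a_T+O(1/\ln T). \tag{17}$$

The cubic term comes from large velocities. Let $K\ge1$, and divide the life of each wall at $3t_\gamma/4$. During the early part, the Proposition gives $|u|\le CZ$. These parts contribute $O(K^{-4})$ to $\mathcal M_T[\mathbf 1_{|u|>K}]$.

For the late part, define

$$m_\gamma(K)=K^3\int_{3t_\gamma/4}^{t_\gamma}\sqrt{2/t}\;dt\int_\gamma\mathbf 1_{|u|>K}\,ds .$$

Group the walls by collapse time into geometric intervals, and rescale each interval to $4/3\le t_\gamma<2$. By stationarity, it suffices to count the walls whose collapse points lie in the unit disc. These belong to $\mathcal W$.

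By Eq. (4), $|u|>K$ requires $R\le CZ/K$. Since $|dt|=R\,dR$, we have $m_\gamma\le CZ^4$. Equation (4) and $\int\kappa\,ds=2\pi$ also give

$$\frac1L\int\left(\frac{L\kappa}{2\pi}-1\right)^2ds\le(1+\varepsilon)^4-1 .$$

Thus, as $R\to0$, $L/2\pi R\to1$ and $R\kappa\to1$ in normalized length measure, uniformly for bounded $Z$. With the same uniformity, as $K\to\infty$,

$$m_\gamma(K)\to K^3\sqrt{2/t_\gamma}\int_0^{\sqrt{2t_\gamma}/K}2\pi R^2\,dR=\frac43A .$$

The moment bounds on $Z$ make the expected total error small uniformly over the groups. The incomplete groups at the two ends contribute $O(1)$ before division by $\ln T$.

By stationarity, the number of walls per unit area with initial area in $dA$ is $d\nu(A)/A$. Therefore

$$K^3\mathcal M_T[\mathbf 1_{|u|>K}]=\frac43\,\frac{\nu(2\pi T)}{\ln T}+o_K(1)+O(1/\ln T), \tag{18}$$

where $o_K(1)$ is bounded and tends to zero as $K\to\infty$, uniformly in $T$.

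Equation (18) makes the measures $\mathcal M_T$ tight and $u^2$ uniformly integrable. Subsequential limits therefore exist. By Eq. (17) and (P3), each normalized limit has

$$\langle u^2\rangle=1,\qquad \Pr(|u|>K)\sim\frac1{3\sqrt3\,\pi aK^3}. \tag{19}$$

For $z>0$,

$$\Phi(z)-1+\frac{z^2}2=\int_0^\infty(y-\sin y)\Pr(|u|>y/z)\,dy .$$

Dominated convergence and $\int_0^\infty(y-\sin y)\,y^{-3}dy=\pi/4$ give the expansion in Eq. (16) and the value of $\beta$. Equation (11) gives $\beta\ge c$.

It remains to bound $a$ from below. A wall contributes to the pooled circular density $\rho_0$ the amount

$$\int_1^{t_\gamma}\sqrt{2/t}\;2\pi\sqrt{2(t_\gamma-t)}\;dt=\pi A\left[1-O(t_\gamma^{-1/2})\right].$$

Summing over walls with $t_\gamma\le T$ and using (P3) gives $[1+o(1)]\ln T/(4\sqrt3)$ per unit area. Adding the excess length in Eq. (10) yields $a\ge1/(4\sqrt3)+c$. Hence $\beta\le1-c$.

Finally, for $(1+b|z|)e^{-b|z|}$ the quadratic term forces $b=1$. The cubic term would then force $\beta=1$. ∎

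The dynamical scaling hypothesis asserts that the left side of Eq. (13) converges as $t\to\infty$ at fixed $\tau$ and $z$. If it holds, the uniformity in Theorem 2 makes $a(t)$ and $\phi_t$ converge, and no pooling is needed. The intensity master curve is then

$$\Phi(z)^2=1-z^2+\tfrac23\beta|z|^3+o(|z|^3).$$

In the unnormalized curve $8a\Phi(z)$ the unknown $a$ cancels from the cubic term. The exact coefficient of $|z|^3$ is $2/(3\sqrt3)$, whereas Eq. (2) gives $4/3$. The Gaussian closure therefore overestimates it by a factor of exactly $2\sqrt3$.

## IV. Conclusions

For curvature-driven ordering from independent spins in two dimensions, the exponential intensity law and the exponent $1/2$ observed in Ref. [2] have been proved without a closure. At large $\tau$ the speckle correlation measures the distribution of wall velocities. Dissipation fixes the quadratic term of the master curve, and collapsing domains fix the cubic term.

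The Bessel curve has the exact quadratic term, which helps to explain its agreement with simulations [3]. Its cubic term would require equality in the isoperimetric inequality, that is, circular walls. The closure value $a=1/2$, inserted in Eq. (16), would give $\beta\approx0.29$. This number is only an estimate.

We have not determined $a$ or a closed form for $\Phi$, nor proved that the subsequential limits coincide. Theorems 2 and 3 concern sharp walls at zero temperature, and the structure factor is binned before it is squared. Extending them to diffuse walls, and to three dimensions where necks can pinch off, is left for future work.
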